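\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degenerate and Hyperbolic Magnetic Axes]{Normal Forms and Circle Symmetries near Degenerate and Hyperbolic Magnetic Axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burby, Duignan and Meiss gave normal forms for integrable magnetic fields near nondegenerate magnetic axes, with Hamada and Boozer coordinates in the elliptic case. In this paper the nondegeneracy assumption is removed. Near any isolated axis that is not a flat extremum of the pressure, a smooth integrable field is shown to have a smooth, volume-preserving circle symmetry, and hence an exact normal form that is independent of the toroidal angle. Counterexamples show that neither restriction can be dropped, although neither is needed for analytic fields. As an application, Hamada and Boozer coordinates are constructed near hyperbolic axes, as the same authors conjectured. In the smooth case the flux functions there must be allowed two branches. Among isolated axes, the nondegenerate ones are exactly those at which Hamada coordinates always exist. The key argument sums the logarithm of the return map asymptotically, with the pressure as the small parameter in place of the distance to the axis.
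\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:Intro}

Much of the theory of toroidal plasma confinement is carried out in coordinates adapted to the invariant surfaces of the magnetic field. Following Burby, Duignan and Meiss \cite{BDM21}, we call a non-vanishing, divergence-free field $B$ \emph{integrable} if
\begin{equation}\label{eq:integrable}
 J\times B=\nabla p
\end{equation}
for some divergence-free field $J$ and some function $p$ whose gradient is nonzero almost everywhere. The fields $B$ and $J$ then commute. If moreover $J=\nabla\times B$, the field is a magnetohydrostatic equilibrium with pressure $p$, and is called \emph{MHS integrable}. Near a regular invariant torus one has the coordinates of Hamada \cite{Ham62} and, for an equilibrium, those of Boozer \cite{Boo81}. Both constructions fail at a \emph{magnetic axis}, a closed field line on which $\nabla p=0$.

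The main theorem of \cite{BDM21} is a normal form for $B$ and $p$ near an axis at which the normal Hessian of $p$ is nondegenerate. For elliptic axes it is refined there to smooth Hamada and Boozer coordinates. Two of the problems left open in \cite[\S6]{BDM21} concern us here. One is the conjecture that Hamada and Boozer coordinates also exist near hyperbolic axes. The other is to find what remains true when the axis is degenerate, as it is at a multiple X-point or at a pressure peak of higher order.

Both problems come down to finding a hidden circle symmetry, a question with a long history for integrable Hamiltonian systems; see \cite[\S1]{Kud20} for a survey. In the analytic category it is well understood. Zung constructed torus actions near degenerate singular orbits of corank one \cite{Zun00} and near orbits of finite type \cite{Zun03}, and Kudryavtseva \cite{Kud20} extended these results. In the smooth category the action is known for nondegenerate orbits \cite{BF04,Zun96}, for certain mildly degenerate ones \cite{BZ97}, and, by work of Kudryavtseva and Martynchuk \cite{KM21}, for parabolic ones. The Hamiltonian problem has an extra parameter, the energy, and a magnetic field corresponds to one value of it. In the plane, Maksymenko has studied when a diffeomorphism is a smooth shift along the orbits of a flow, in particular for the Hamiltonian flow of a homogeneous polynomial without multiple factors \cite{Mak17} and for degenerate centers \cite{Mak09}. For magnetic fields with a first integral, Perrella, Duignan and Pfefferl\'e \cite{PDP23} construct symmetries of a rescaled field, but these need not have closed orbits.

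Our aim is to settle the smooth problem for isolated axes of arbitrary degeneracy. We assume no model for the singularity, no finiteness of the Milnor number and no {\L}ojasiewicz inequality. The results are stated in \S\ref{sec:Summary}. They are reduced to a problem about the return map in \S\ref{sec:Return}, and that problem is solved in \S\ref{sec:NormalForm}. Hamada and Boozer coordinates are constructed in \S\ref{sec:Applications}, and \S\ref{sec:Examples} shows that the hypotheses are needed.

\section{Summary of the Main Results}\label{sec:Summary}

We work on a three-manifold with a volume form $\Omega$. Nothing is assumed about compactness. Let $\gamma$ be a magnetic axis, and normalize $p$ to vanish on it. We say that $\gamma$ is \emph{isolated} if $dp\ne0$ at all nearby points off $\gamma$, and \emph{flat} if every derivative of $p$ vanishes on $\gamma$. A \emph{flux function} is a smooth function annihilated by $B$ and $J$. A \emph{circle symmetry} of $\gamma$ is a smooth action of $\T=\R/2\pi\Z$ on a neighborhood of $\gamma$ that preserves $B$, $J$, $p$ and $\Omega$ and has $\gamma$ as an orbit. In displayed formulas, an equation such as $B=\nabla y\times\nabla x$ means $\iota_B\Omega=dy\wedge dx$.

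\begin{thm}[Near-axis normal form]\label{thm:main}
Let $\gamma$ be a magnetic axis of a $C^\infty$ integrable magnetic field, and suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\gamma$ is isolated and is not a local extremum of $p$;
\item[(ii)] $\gamma$ is isolated and is not flat;
\item[(iii)] $B,J,p,\Omega$ are analytic.
\end{enumerate}
Then $\gamma$ has a circle symmetry. On a finite cyclic cover of a tubular neighborhood there are coordinates $(x,y,\phi)\in D^2\times\T$ around the axis $x=y=0$ in which the symmetry is translation in $\phi$, and
\begin{align}
 p&=p(x,y), & B&=\nabla y\times\nabla x-\nabla H\times\nabla\phi,\label{eq:NF1}\\
 \Omega&=\rho\,dy\wedge dx\wedge d\phi, & J&=\kappa\,\nabla y\times\nabla x-\nabla L\times\nabla\phi.\label{eq:NF2}
\end{align}
Here $H,L,\rho,\kappa$ are smooth functions of $(x,y)$, and $H,L$ are flux functions. In case \textup{(iii)} the action and the coordinates are analytic.
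\end{thm}

For a nondegenerate axis, \eqref{eq:NF1} gives the normal form of \cite[Thm.~2.1]{BDM21}, with $H$ as the poloidal flux. Case (iii) is the counterpart for magnetic fields of Zung's theorem \cite{Zun00}. We give a short local proof of it, but the new content of Theorem~\ref{thm:main} lies mainly in the smooth cases.

The three cases need different arguments. In case (i) every level curve of $p$ in a cross-section escapes from the neighborhood. An iterate of the return map is then the shift along the Hamiltonian flow of $p$ by a smooth time, as for nondegenerate saddles in \cite{BF04,Zun96}. In case (iii) the formal logarithm of an iterate converges. The difficult case is a smooth extremum. There the shift time can be unbounded, as for $p=(x^2+y^2)^2$. Taylor series at the axis do not suffice either, because a pressure such as $x^4+e^{-1/y^2}$ is flat along a curve. We use preservation of area to show that the displacement of the return map is bounded by a power of $p$. This allows its logarithm to be summed up to an error smaller than every power of $p$, and such an error can be removed exactly.

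One might hope that every smooth axis has a circle symmetry. This is false, and both restrictions in Theorem~\ref{thm:main} are needed.

\begin{thm}[Sharpness]\label{thm:sharp}
There are $C^\infty$ integrable fields with an axis $\gamma$ that has no circle symmetry, and near which \eqref{eq:NF1} holds on no finite cover, of each of the following kinds:
\begin{enumerate}
\item[(a)] $\gamma$ is isolated and is a flat minimum of $p$;
\item[(b)] $\gamma$ is not isolated, and the Taylor series of $p$ on a cross-section is $x^4$.
\end{enumerate}
Both are MHS integrable for suitable Riemannian metrics.
\end{thm}

Next let $\gamma$ be nondegenerate. A hyperbolic axis is \emph{direct} if the return map preserves each of the four separatrix branches, and \emph{reflection} hyperbolic otherwise. Put $\psi=\frac12(x^2+y^2)$ in the elliptic case and $\psi=xy$ in the hyperbolic case.

\begin{thm}[Near-axis Hamada and Boozer coordinates]\label{thm:Hamada}
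Let $\gamma$ be an elliptic or hyperbolic axis of a $C^\infty$ (or analytic) integrable field. There are $C^\infty$ (or analytic) coordinates $(x,y,\zeta)\in D^2\times\T$ around $\gamma$, on a double cover in the reflection hyperbolic case, such that $p=P(\psi)$, $\Omega=dy\wedge dx\wedge d\zeta$, and
\begin{equation}\label{eq:Hamada}
\begin{split}
 B&=B_1\,\nabla y\times\nabla x-B_2\,\nabla\psi\times\nabla\zeta,\\
 J&=J_1\,\nabla y\times\nabla x-J_2\,\nabla\psi\times\nabla\zeta,
\end{split}
\end{equation}
where $B_1,B_2,J_1,J_2$ are flux functions. These are smooth (or analytic) functions of $\psi$, except possibly in the $C^\infty$ direct hyperbolic case. In that case each is given on the two sides of $x=0$ by two smooth functions of $\psi$ with the same Taylor series at $0$.

If the field is MHS integrable, there are also Boozer coordinates: the same statement holds with $B\times\nabla p$ in place of $J$ and with $|B|^2\Omega=dy\wedge dx\wedge d\zeta$.
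\end{thm}

The smooth elliptic case is \cite[Thms.~2.2, 2.3]{BDM21}. The hyperbolic case answers the conjecture made there. The analytic elliptic case supplies the analytic Boozer coordinates assumed in \cite{GB91}. Theorem~\ref{thm:Hamada} cannot be improved in either of two natural directions.

\begin{thm}[Limits of Hamada coordinates]\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p(x,y)$ be any smooth (or analytic) germ with an isolated, degenerate critical point. There is a smooth (or analytic) integrable field with this pressure for which $B\cdot\nabla\zeta$ is not a flux function for any smooth toroidal angle $\zeta$ on any finite cover of a neighborhood of the axis.
\item[(b)] There is a $C^\infty$ integrable field on $S^2\times\T$ with a direct hyperbolic axis near which no coordinates give both $p=P(\psi)$ and $B=\nabla y\times\nabla x-\Psi'(\psi)\nabla\psi\times\nabla\phi$ with single-valued smooth functions $P,\Psi$.
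\end{enumerate}
\end{thm}

Part (b) shows that the $C^\infty$ direct hyperbolic case of \cite[Thms.~2.1, 4.3]{BDM21} must also be read with a two-branched poloidal flux. The branching of smooth first integrals at a saddle is familiar in symplectic geometry \cite{CVN03}.

\section{Field-Line Flow near a Magnetic Axis}\label{sec:Return}

We use the presymplectic language of \cite[\S3]{BDM21}. The forms $\beta=\iota_B\Omega$ and $j=\iota_J\Omega$ are closed, and \eqref{eq:integrable} reads $\iota_J\beta=-dp$.

\subsection{The return map and its logarithms}

Choose a disc transverse to $\gamma$, with coordinates $z=(x,y)$ centered on $\gamma$ in which $\beta$ restricts to $\omega=dy\wedge dx$. Write $X_h=h_y\partial_x-h_x\partial_y$, so that $\iota_{X_h}\omega=-dh$, and let $\Phi_s$ be the flow of $X_p$. Label by $(z,t)$ the point reached from $z$ by following $B$ for time $t$. These are coordinates on the universal cover of a tubular neighborhood. We only use bounded ranges of $t$, and all functions of $z$ are germs at $0$. Since $[B,J]=0$,
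\[
 B=\partial_t,\qquad \Omega=\omega\wedge dt,\qquad p=p(z),\qquad J=X_p+w(z)\,\partial_t
\]
for some function $w$. The deck group is generated by $F_0(z,t)=(f_0(z),t-T_0(z))$, where $f_0$ is the Poincar\'e map and $T_0>0$ is the return time. The map $F_0$ preserves $B,J,p,\Omega$. In particular $f_0$ preserves $\omega$ and $p$, and commutes with $\Phi_s$. For an integer $m\geq1$, chosen separately in each case, we write
\[
 F=F_0^m,\qquad F(z,t)=(f(z),t+T(z)),\qquad A=Df(0).
\]

\begin{definition}\label{def:log}
A \emph{logarithm} of $F$ is a vector field $W=X+g\,\partial_t$, with $X$ a planar field vanishing at $0$ and $g=g(z)$, that is invariant under $F_0$ and satisfies
\[
 \exp W=F,\qquad Wp=0,\qquad [W,J]=0.
\]
\end{definition}

Here $\exp$ denotes the time-one map. The first equation says that
\begin{equation}\label{eq:exp}
 f=\exp X,\qquad T(z)=\int_0^1 g(\exp(sX)z)\,ds .
\end{equation}

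\begin{lemma}\label{lem:reduction}
If $F_0^m$ has a smooth (analytic) logarithm, then the conclusion of Theorem~\ref{thm:main} holds on the $m$-fold cover, with smooth (analytic) coordinates.
\end{lemma}

\begin{proof}
Clearly $[W,B]=0$. Where $dp\ne0$ we can write $W=aB+bJ$. Commutation with $B$ and $J$ shows that $a$ and $b$ are annihilated by both fields, so $W$ is divergence-free there, and by density everywhere. Being $F_0$-invariant, $u=-W/2\pi$ descends to a neighborhood of $\gamma$. Its time-$2\pi$ map is the identity there because $F$ is a deck transformation. On the axis $u$ is a positive multiple of $B$. Thus $u$ generates a circle symmetry.

On the $m$-fold cover the axis has minimal period $2\pi$ for $u$. The map $(z,\phi)\mapsto\exp(\phi u)(z,0)$ is therefore injective on $\{0\}\times\T$ and a local diffeomorphism along it. It defines coordinates on $D^2\times\T$ for a small disc $D^2$, with $u=\partial_\phi$. The one-form $\iota_u\beta$ is closed, invariant and vanishes on $u$, so it equals $dH$ with $H=H(x,y)$. Then $\beta+dH\wedge d\phi$ is invariant and annihilated by $u$, so it equals its restriction $\omega$ to $\phi=0$. The same argument applies to $j$. Finally $dH=\iota_u\beta$ and $dL=\iota_uj$ vanish on $B$ and $J$, since $\Omega(u,B,J)=\pm up=0$.
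\end{proof}

A logarithm is easily found when $f$ is a smooth shift along $\Phi$.

\begin{lemma}\label{lem:shift}
Suppose that $f(z)=\Phi_{b(z)}(z)$, where $b$ is smooth (analytic), $X_pb=0$ and $b\circ f_0=b$. Then $F$ has a smooth (analytic) logarithm.
\end{lemma}

\begin{proof}
The map $\exp(-bJ)\circ F$ has the form $(z,t)\mapsto(z,t+a(z))$. It preserves $J$ and commutes with $F_0$, so $X_pa=0$ and $a\circ f_0=a$. Take $W=aB+bJ$.
\end{proof}

\subsection{The formal logarithm}

Call $m$ \emph{admissible} if the eigenvalues of $A$ are $e^{\pm\mu}$ with $\mu\in\R$ or $\mu\in i\R\setminus i\pi\mathbb{Q}$. Since $\det Df_0(0)=1$, admissible values exist. Let $\Delta\varphi=\varphi\circ F-\varphi$. The next lemma is a standard construction; see \cite{LRSV20} for a general treatment.

\begin{lemma}\label{lem:formal}
If $m$ is admissible, $F$ has a logarithm $\hat W=\hat X+\hat g\,\partial_t$ whose coefficients are formal power series in $z$. If $\mu=0$, it acts as $\hat W=\sum_{n\ge1}(-1)^{n-1}\Delta^n/n$.
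\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\R[[x,y]]$. The operators $F_0^*$ and $J$ act on the finite-dimensional spaces $(\R[[x,y]]\oplus\R t)/\mathfrak m^N$ and commute with $F^*$. The eigenvalues of $F^*$ have the form $e^{n\mu}$, $n\in\Z$, and if $\mu\neq0$ the eigenvalue determines $n$. Let $\mathcal D$ be the sum of the logarithm of the unipotent part of $F^*$ and the operator equal to $n\mu$ on the generalized eigenspace $E_n$ of $e^{n\mu}$.

Then $\mathcal D$ is a real polynomial in $F^*$, it satisfies $e^{\mathcal D}=F^*$, and its definitions for different $N$ are compatible. So it commutes with $F_0^*$ and $J$, and it annihilates $p$. On power series both summands are derivations preserving $\mathfrak m$: the unipotent part of an algebra automorphism is an automorphism, and $E_nE_{n'}\subset E_{n+n'}$. Let $\hat X$ be their sum. Finally $\hat g=\mathcal Dt$ is a power series, because $F^*t-t$ is one.
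\end{proof}

\subsection{A chart along a ray}

Suppose that $p$ vanishes to finite order $k\geq2$, with leading homogeneous part $p_k$. Rotate the coordinates so that $p_k$ is nonzero at both $e_1=(1,0)$ and $e_2=(0,1)$. Let $\xi(r,\theta)$ solve
\[
 \partial_\theta\xi=r^{1-k}X_p(r\xi),\qquad \xi(r,0)=e_1 .
\]
The right side extends smoothly (analytically) to $r=0$, where it equals $X_{p_k}(\xi)$. So $\xi$ is smooth (analytic) near $\{0\}\times\Theta$, where $\Theta$ is the maximal interval of the solution $\xi(0,\cdot)$. By Euler's identity, this solution is transverse to the rays from the origin. Put
\begin{equation}\label{eq:Z}
 Z(r,\theta)=r\,\xi(r,\theta),\qquad\text{so that}\qquad Z(r,\theta)=\Phi_{\theta r^{2-k}}(re_1)\quad (r\neq0).
\end{equation}
By transversality, the map sending $(r,\theta)$ to the value of $(x,y/x)$ at $Z(r,\theta)$ extends to a local diffeomorphism at $(0,0)$. It fixes the points $(r,0)$.

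\section{Normal Form Coordinates near Degenerate Axes}\label{sec:NormalForm}

By Lemma~\ref{lem:reduction}, Theorem~\ref{thm:main} follows from the next statement.

\begin{thm}\label{thm:log}
In each of the cases \textup{(i)--(iii)}, some power of $F_0$ has a smooth logarithm. In case \textup{(iii)}, $F_0^m$ has an analytic logarithm for every admissible $m$.
\end{thm}

\begin{remark}
The form \eqref{eq:NF1} requires only a non-vanishing, divergence-free $B$ with a nonconstant first integral $p$ satisfying (i), (ii) or (iii). Indeed, take a toroidal angle $\phi$ with $\lambda=B\phi>0$ and define $J'$ by $\iota_{J'}(\lambda\Omega)=d\phi\wedge dp$. As observed in \cite{PDP23}, the system $(B/\lambda,J',p,\lambda\Omega)$ is integrable, and it has the same form $\beta$.
\end{remark}

\subsection{The saddle case: a shift along level curves}\label{sec:saddle}

We use the following theorem of Prishlyak \cite[\S1]{Pri02}. Near an isolated critical point that is not a local extremum, a smooth function on a surface is topologically conjugate to $\operatorname{Re}(x+iy)^n$ for some $n\ge1$.

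\begin{proof}[Proof of Theorem~\ref{thm:log} in case \textup{(i)}]
Let $V$ be a neighborhood of $0$ corresponding to an open disc about the origin in this model. The zero set of $p$ in $V\setminus\{0\}$ consists of $2n$ branches, which separate $2n$ sectors. In each sector, every level set is a connected open arc. The same is true for each smaller model disc. Choose $m$ so that $f$ preserves the germ of every branch and every sector.

For $z\neq0$ near $0$, the points $z$ and $f(z)$ lie on the same arc or branch. So there is a unique $b(z)$ such that $f(z)=\Phi_{b(z)}(z)$ and the connecting orbit segment lies in $V$. This segment shrinks to the origin as $z\to0$. The function $b$ is smooth off the origin. Indeed, for $z'$ near $z$, the points $\Phi_{b(z)}(z')$ and $f(z')$ have the same value of $p$ and are near the regular point $f(z)$, so they differ by a short flow time that is smooth in $z'$. Since $f_0$ commutes with $\Phi_s$, uniqueness gives $X_pb=0$ and $b\circ f_0=b$.

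Hence, in a smaller model disc, $b=b_i(p)$ on the closure of the $i$th sector minus the origin. Restrict $b$ to a short transversal through a point of a branch, on which $p$ is a coordinate. This shows that each $b_i$ is smooth up to $0$, and that the functions belonging to adjacent sectors have the same Taylor series at $0$. Let $b_*$ be a smooth function with this common series. On each sector $b-b_*(p)$ is a flat function of $p$, so all its derivatives tend to zero at the origin. Thus $b$ extends smoothly, and Lemma~\ref{lem:shift} applies.
\end{proof}

\subsection{The analytic case: convergence along a ray}\label{sec:analytic}

\begin{proof}[Proof of Theorem~\ref{thm:log} in case \textup{(iii)}]
We show that the series $\hat W$ of Lemma~\ref{lem:formal} converges. Substitution of $Z$ maps $\R[[x,y]]$ into the power series in $r$ whose coefficients are analytic on $\Theta$. It is injective, since a nonzero homogeneous polynomial cannot vanish on a curve transverse to the rays. It therefore extends to fractions, and it turns $X_p$ into $r^{k-2}\partial_\theta$.

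As $\hat Xp=0$, we have $\hat W=\hat aB+\hat bJ$ with $\hat a,\hat b$ quotients of formal series. The relation $[\hat W,J]=0$ gives $X_p\hat a=X_p\hat b=0$. So $\hat a\circ Z=\alpha(r)$ and $\hat b\circ Z=r^{2-k}\tau(r)$, where $\alpha,\tau$ are formal Laurent series with constant coefficients. That is,
\begin{equation}\label{eq:pullback}
 \hat X\circ Z=\tau(r)\,\partial_\theta Z,\qquad \hat g\circ Z=\alpha(r)+r^{2-k}\tau(r)\,w\circ Z .
\end{equation}
Since $\hat X(0)=0$ and $\partial_\theta\xi(0,\theta)\ne0$, the series $\tau$ has no negative powers. With $\Lambda=D\hat X(0)$, the leading term of the first equation gives $\xi(0,s\tau(0))=e^{s\Lambda}e_1$ as long as the left side is defined. The right side does not blow up, so $s\tau(0)\in\Theta$ for $0\le s\le1$.

Consequently $Z(r,s\tau(r))$ is a well-defined power series in $r$ for $0\leq s\le1$. It solves $dz/ds=\hat X(z)$ with initial value $re_1$, and so equals $\exp(s\hat X)(re_1)$. Now \eqref{eq:exp} gives
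\[
 \xi(r,\tau(r))=\frac{f(re_1)}{r},\qquad
 T(re_1)=\alpha(r)+r^{2-k}\int_0^{\tau(r)}w(Z(r,\theta))\,d\theta .
\]
The analytic implicit function theorem, applied to a component of the first equation whose $\theta$-derivative is nonzero, shows that $\tau$ converges. By the second equation so does $\alpha$.

Let $\sum c_{il}x^iy^l$ be a component of $\hat W$. By \eqref{eq:pullback} its composition with $Z$ converges near $(0,0)$. In the variables $(x,y/x)$ this says that $\sum c_{il}x^{i+l}(y/x)^l$ converges. So $|c_{il}|\le C^{1+i+2l}$, and the series itself converges.
\end{proof}

\subsection{The extremal case: estimates in powers of the pressure}\label{sec:estimates}

It remains to treat an isolated extremum of finite order $k$. Replacing $(J,p)$ by $(-J,-p)$ if necessary, we assume that it is a minimum. Fix an admissible $m$. We cannot have $\mu\in\R\setminus\{0\}$, since $p$ would then vanish on the stable curve of $f$. So $A$ is either unipotent or conjugate to an irrational rotation.

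Choose a small closed square $V$ centered at $0$ on which $\partial_x^kp$ and $\partial_y^kp$ are bounded below by a positive constant, and on which $p>0$ and $\nabla p\neq0$ away from $0$. For small $c>0$, each component of $\{p=c\}\cap V$ is a closed curve that encloses a critical point, hence the origin. Two such curves would bound an annulus containing a critical point. So there is just one, and it bounds an $f_0$-invariant disc $D_c=\{p\le c\}\cap V$.

All estimates below are for $z\to0$, and constants may depend on the functions and orders involved.

\begin{lemma}\label{lem:order}
\leavevmode
\begin{enumerate}
\item[(a)] On a horizontal or vertical segment of length $h$ in $V$, the range of $p$ has length at least $h^k/C$.
\item[(b)] The values of $p$ on $\{z\in V:|\nabla p|\le\epsilon\}$ form a set of measure at most $C\epsilon^{1/(k-1)}$.
\item[(c)] The curves $\partial D_c$ have bounded length.
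\end{enumerate}
\end{lemma}

\begin{proof}
We use the sublevel estimate \cite{CCW99}: if $|\varphi^{(n)}|\ge1$ on an interval, then $\{|\varphi|\le\epsilon\}$ has measure at most $C_n\epsilon^{1/n}$. This gives (a) at once. For (b), tile $V$ by squares of side comparable to $\epsilon$. On a square that meets $\{|\nabla p|\le\epsilon\}$ we have $|\nabla p|\le C\epsilon$, so the range of $p$ has length at most $C$ times the area of the square. All such squares lie in $\{|\partial_xp|\le C\epsilon\}$, which has area at most $C\epsilon^{1/(k-1)}$. For (c), Rolle's theorem shows that $\partial D_c$ meets each horizontal or vertical line at most $k$ times. This bounds the total variation of $x$ and of $y$ along it.
\end{proof}

Call a smooth function on a punctured neighborhood of $0$ \emph{tame} if each of its derivatives is $O(p^{-K})$ for some $K$. Call it \emph{negligible} if each of its derivatives is $O(p^K)$ for every $K$. In both definitions the function itself is included. A negligible function extends to a smooth function that is flat at $0$.

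\begin{lemma}\label{lem:interp}
\leavevmode
\begin{enumerate}
\item[(a)] If $\varphi$ is smooth at $0$ and $\varphi=O(p^\alpha)$, then $D\varphi=O(p^{\alpha-1})$.
\item[(b)] If $\varphi$ is tame and $\varphi=O(p^K)$ for every $K$, then $\varphi$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
On a ball of radius $h\le p(z)$ about $z$, the function $p$ is comparable to $p(z)$. Taylor's theorem and the equivalence of norms on polynomials of degree $M$ give
\[
 |D\varphi(z)|\le C_M\bigl(h^{-1}\sup|\varphi|+h^M\sup|D^{M+1}\varphi|\bigr),
\]
with suprema over the ball. For (a) take $h=p(z)$ and $M$ large. For (b) take $M=1$ and $h$ a large power of $p(z)$, and repeat for higher derivatives.
\end{proof}

For the next three lemmas assume that $A$ is unipotent, and put $v=f-\id$. A linear symplectic change of coordinates makes $\|A-I\|$ as small as we please. We make this change before the rotation and the choice of $V$, so that $\|Dv\|\le\eta$ on $V$, where the small constant $\eta$ depends only on $k$ and is fixed in Lemma~\ref{lem:crosscut}.

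\begin{lemma}\label{lem:differences}
For every smooth $\varphi(z)$ and every $n\ge1$, $\Delta^n\varphi=O(|v|^{n/8})$.
\end{lemma}

\begin{proof}
The matrix $Dv$ is singular at every zero of $v$. At the origin this is because $A$ is unipotent. At any other zero it is because $Df$ fixes the nonzero vector $X_p$. We claim that
\begin{equation}\label{eq:det}
 |\det Dv|\le C|v|^{1/2}.
\end{equation}
Let $d=|\det Dv(z)|>0$, so that $\|Dv(z)^{-1}\|\le C/d$. The map $z'\mapsto z'-Dv(z)^{-1}v(z')$ has derivative of norm at most $1/2$ on a ball of radius $d/C'$ about $z$, and it moves the center by at most $C|v(z)|/d$. If $|v(z)|\le d^2/(2CC')$, it has a fixed point in that ball. This would be a zero of $v$ at which $Dv$ is invertible, which proves \eqref{eq:det}. Also $\tr Dv=-\det Dv$, since $\det(I+Dv)=1$.

Fix $z$. If $v(z)=0$ there is nothing to prove, so let $\eps=|v(z)|^{1/8}>0$. Choose an orthonormal basis $E_1,E_2$ with $|Dv(z)E_2|\le|\det Dv(z)|^{1/2}$. In this basis the second column of $Dv(z)$ is $O(\eps^2)$. By the bound on the trace, so is the upper left entry. Introduce coordinates $s$ by $z'=z+\eps^3s_1E_1+\eps^2s_2E_2$. In them $f$ becomes $\id+\tilde v$, where $\tilde v=(\eps^{-3}v_1,\eps^{-2}v_2)$, and
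\[
 \tilde v(0)=O(\eps^5),\qquad
 D\tilde v(0)=\begin{pmatrix}O(\eps^2)&O(\eps)\\O(\eps)&O(\eps^2)\end{pmatrix}.
\]
Each derivative of $\tilde v$ of order at least two is $O(\eps^4/\eps^3)$. Thus $\tilde v=O(\eps)$ in every $C^l$ norm on the unit ball. The formula $\Delta\varphi(s)=\int_0^1D\varphi(s+\lambda\tilde v)\,\tilde v\,d\lambda$ shows that $\Delta$ has norm $O(\eps)$ from $C^{l+1}$ of a ball to $C^l$ of a slightly smaller ball. Applying this $n$ times gives $\Delta^n\varphi(z)=O(\eps^n)$.
\end{proof}

We now interpolate a finite piece of orbit by a polynomial curve. The resulting velocity field is the interpolating vector field of Gelfreich and Vieiro \cite{GV18}. Put
\[
 \sigma_N(s)=\sum_{n=0}^N\binom sn\Delta^n\id(z),\qquad
 \ell_N=\sum_{n=1}^N\frac{(-1)^{n-1}}n\Delta^n .
\]
Then $\sigma_N(i)=f^i(z)$ for $i=0,\dots,N$, and $\sigma_N'(0)=\ell_N\id(z)$. For smooth $\varphi$, the function
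\[
 R(s)=\varphi(\sigma_N(s))-\sum_{n=0}^N\binom sn\Delta^n\varphi(z)
\]
vanishes at $s=0,\dots,N$. Lemma~\ref{lem:differences} gives $\sigma_N^{(i)}=O(|v(z)|^{i/8})$ on $[0,N]$, so the chain rule gives $R^{(N+1)}=O(|v(z)|^{(N+1)/8})$. By Rolle's theorem $R$ and $R'$ obey the same bound. In particular,
\begin{align}
 p(\sigma_N(s))&=p(z)+O(|v(z)|^{(N+1)/8}),\qquad 0\le s\le N,\label{eq:newton1}\\
 d\varphi(\ell_N\id)&=\ell_N\varphi+O(|v|^{(N+1)/8}).\label{eq:newton2}
\end{align}

The next lemma is the central estimate. It says that the return map cannot move points along a deep valley of $p$ without losing area.

\begin{lemma}\label{lem:crosscut}
Near the origin, $|v|^{2k}\le2p$.
\end{lemma}

\begin{proof}
Suppose that $p(z)<c/2$, where $c=\delta^{2k}$ and $\delta=|v(z)|$, at a point $z$ very near $0$. Let $U$ be the interior of $D_c$. Take $N=16k$ and $\sigma=\sigma_N$. The error in \eqref{eq:newton1} is $O(\delta^{2k+1/8})$, so $\sigma([0,2])\subset U$. Since $\|Dv\|\le\eta$, we have $|\Delta^n\id(z)|=|\Delta^{n-1}v(z)|\le C_N\eta\delta$ for $2\le n\le N$, with $C_N$ depending only on $N$. We fix $\eta\le1/10$ so small that this implies $|\sigma'(s)-v(z)|\le\delta/10$ on $[0,2]$.

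One of the two coordinate lines through $z_1=f(z)$ makes an angle of at least $\pi/4$ with $v(z)$. The curve $\sigma|_{[0,2]}$ meets this line only at $s=1$, and crosses it transversally. Let $\Gamma$ be the component containing $z_1$ of the intersection of the line with $U$. By Lemma~\ref{lem:order}(a), $\Gamma$ has length $O(\delta^2)$. Since $|v|\ge\delta/2$ on $\Gamma$, the image $f(\Gamma)$ is disjoint from $\Gamma$.

The segment $\Gamma$ is a crosscut of the disc $U$. It divides $U$ into two components $U_\pm$, one on each side of it. Because $\sigma$ crosses it exactly once, we can label them so that $z\in U_-$ and $f(z_1)\in U_+$. Both $\Gamma$ and $f(\Gamma)$ are connected, and they are disjoint, so
\[
 f(\Gamma)\subset U_+,\qquad \Gamma\subset f(U_-).
\]
The connected set $f(U_+\cup\Gamma)$ therefore misses $\Gamma$ and meets $U_+$. Hence $f(U_+)\subset U_+$. But $f(U_-)$ is a neighborhood of $z_1$, so it contains a nonempty open subset of $U_+$, and this subset is disjoint from $f(U_+)$. Thus $f(U_+)$ has smaller area than $U_+$, a contradiction.
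\end{proof}

\begin{lemma}\label{lem:Borel}
There is a smooth field $W_\infty=X_\infty+g_\infty\partial_t$, with Taylor series $\hat W$, such that $W_\infty p$ and $[W_\infty,J]$ are negligible. The same is true if $A$ is conjugate to an irrational rotation.
\end{lemma}

\begin{proof}
In the case of a rotation, the $A$-invariant form $p_k$ is a power of a definite quadratic form. So $p$ is comparable to $|z|^k$, and every flat function is negligible. Any smooth field with Taylor series $\hat W$ will do.

In the unipotent case put $\nu=1/(16k)$. Lemmas~\ref{lem:differences} and~\ref{lem:crosscut} give $\Delta^n\varphi=O(p^{\nu n})$ for smooth $\varphi(z)$, and $\Delta^nt=\Delta^{n-1}T=O(p^{\nu(n-1)})$. For $\varphi\in\{x,y,t\}$ define the corresponding component of $W_\infty$ by Borel's method:
\[
 W_\infty\varphi=\sum_{n\ge1}\chi(p/\epsilon_n)\,\frac{(-1)^{n-1}}n\Delta^n\varphi .
\]
Here $\chi$ is a compactly supported cutoff equal to $1$ near $0$. By Lemma~\ref{lem:interp}(a), the derivatives of order $l$ of the $n$th term are $O(p^{\nu(n-1)-l})$, uniformly in small $\epsilon_n$. Taking $\epsilon_n$ small enough, we can bound them by $2^{-n}p^{\nu(n-1)-l-1}$ for $l\le n$. The sum is then smooth, and
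\begin{equation}\label{eq:asymptotic}
 W_\infty\varphi=\ell_N\varphi+O(p^{\nu N})\qquad\text{for every }N.
\end{equation}
In particular its Taylor series is $\hat W$. By \eqref{eq:newton2}, the estimate \eqref{eq:asymptotic} extends from the coordinates to every smooth $\varphi(z)$.

Since $\ell_Np=0$, the function $W_\infty p$ is smaller than every power of $p$. Since $J$ commutes with $\Delta$, Lemma~\ref{lem:interp}(a) gives, for $\varphi\in\{x,y,t\}$,
\[
 JW_\infty\varphi=\ell_NJ\varphi+O(p^{\nu N-1})=W_\infty J\varphi+O(p^{\nu N-1}).
\]
So $[W_\infty,J]$ is also smaller than every power of $p$. Both are negligible by Lemma~\ref{lem:interp}(b).
\end{proof}

\subsection{The extremal case: removing the error}\label{sec:correction}

On some level curves $|\nabla p|$ may be smaller than any power of $p$. The next lemma shows that the other level curves are plentiful enough to control the error.

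\begin{lemma}\label{lem:correction}
There are smooth functions $a,b$ on an interval $(0,c_0)$ such that the difference $E=W_\infty-a(p)B-b(p)J$ is negligible.
\end{lemma}

\begin{proof}
Off the axis let $Y=\nabla p/|\nabla p|^2$, with the Euclidean gradient in $z$, and write
\[
 W_\infty=\tilde aB+\tilde bJ+(W_\infty p)\,Y,\qquad
 \tilde b=\frac{X_\infty\cdot X_p}{|\nabla p|^2},\qquad \tilde a=g_\infty-\tilde bw .
\]
On the ray $z=re_1$, $r>0$, define $a,b$ by $a(p)=\tilde a$ and $b(p)=\tilde b$. On this ray $p^{1/k}$ is a smooth coordinate up to $r=0$, and $|\nabla p|^2$ is $r^{2k-2}$ times a smooth positive function. So $a(c)$ and $b(c)$ are $c^{-2}$ times smooth functions of $c^{1/k}$. It follows that $E$ is tame, say $DE=O(p^{-K_0})$.

We have
\[
 [J,W_\infty]=(X_p\tilde a)B+(X_p\tilde b)J+(X_pW_\infty p)\,Y+(W_\infty p)[J,Y],
\]
where $Y$ and $[J,Y]$ are $O(|\nabla p|^{-2})$. The $B$ and $J$ components of a vector in the frame $B,J,Y$ are at most $C|\nabla p|^{-1}$ times its norm. Lemma~\ref{lem:Borel} therefore gives
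\[
 |X_p\tilde a|+|X_p\tilde b|\le C_M\,p^M|\nabla p|^{-3}\qquad\text{for every }M.
\]
Suppose that $|\nabla p|\geq\epsilon$ on the whole curve $\partial D_c$. By Lemma~\ref{lem:order}(c), the period of $X_p$ on it is at most $C/\epsilon$. Integrating from the ray, we get
\begin{equation}\label{eq:good}
 |E|\le C_M\,c^M\epsilon^{-4}\qquad\text{on }\partial D_c.
\end{equation}

Now fix $K\geq1$. Given $z$ near $0$, put $h=p(z)^K$ and $\epsilon=h^{k^2}$. On the segment from $z$ to $z+he_1$, the function $p$ is comparable to $p(z)$, and its range has length at least $h^k/C$. Since $\epsilon^{1/(k-1)}=o(h^k)$, Lemma~\ref{lem:order}(b) provides a point of the segment whose level curve satisfies $|\nabla p|\ge\epsilon$ throughout. By \eqref{eq:good} at this point and the bound on $DE$,
\[
 |E(z)|\le C_M\,p(z)^{M-4k^2K}+C\,p(z)^{K-K_0}.
\]
Taking $K$ large and then $M$ large shows that $E$ is smaller than every power of $p$. Lemma~\ref{lem:interp}(b) completes the proof.
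\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log} in case \textup{(ii)}]
By \S\ref{sec:saddle} we may assume that $\gamma$ is an extremum. The field $W_0=a(p)B+b(p)J=W_\infty-E$ is smooth and has Taylor series $\hat W$. So the map $G=\exp(-W_0)\circ F$ preserves $B$, $J$ and $p$, and has the form
\[
 G(z,t)=(\bar f(z),t+\bar T(z)),
\]
where $\bar f-\id$ and $\bar T$ are flat at $0$.

In the chart \eqref{eq:Z} we have $\bar f(re_1)=Z(r',\tau)$, where $r'-r$ and $\tau$ are smooth flat functions of $r$. Invariance of $p$ gives $p(r'e_1)=p(re_1)$, so $r'=r$ for $r>0$. Define $b_1$ and $a_1$ by
\[
 b_1=r^{2-k}\tau,\qquad a_1=\bar T(re_1)-\int_0^{b_1}w(\Phi_s(re_1))\,ds .
\]
They are flat functions of $r$, and hence smooth flat functions of $c=p(re_1)\geq0$. So $W_1=a_1(p)B+b_1(p)J$ is smooth, and $\exp W_1=G$ at the points $(re_1,0)$. Both maps commute with the flows of $B$ and $J$, which act transitively on each $\partial D_c\times\R$. Hence $\exp W_1=G$ everywhere.

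The fields $W_0$ and $W_1$ commute, so $W=W_0+W_1$ satisfies $\exp W=F$. Off the axis it is a combination of $B$ and $J$ whose coefficients are functions of $p$. It therefore has the remaining properties in Definition~\ref{def:log}.
\end{proof}

\section{Applications: Hamada and Boozer Coordinates}\label{sec:Applications}

We use two classical facts about germs in the plane, both valid in the smooth and in the analytic category \cite{CV79,GS77,Vey77}. As before, $\psi=\frac12(x^2+y^2)$ or $\psi=xy$.
\begin{enumerate}
\item[(M)] Given an area form and a function $p$ with a nondegenerate critical point, there are coordinates in which the form is $dy\wedge dx$ and $p=P(\psi)$, with $P'(0)\ne0$.
\item[(C)] Every function $h$ can be written as $h=X_\psi g+h_0(\psi)$.
\end{enumerate}

\subsection{Near-axis Hamada coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:Hamada}, Hamada case]
We first identify the cover. For a hyperbolic axis, \S\ref{sec:saddle} applies with $m=1$ in the direct case and $m=2$ in the reflection case. For this $m$ the eigenvalues of $A$ are positive, so \S\ref{sec:analytic} applies too if the field is analytic.

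For an elliptic axis apply (M) to $\omega$ and $p$. Then $f_0$ preserves $\psi$ and commutes with rotations, so it rotates each circle rigidly. The angle is the argument of the smooth (analytic) even function $f_0(re_1)/r$, and is thus a smooth (analytic) function of $\psi$. So Lemma~\ref{lem:shift} applies with $m=1$.

Take the coordinates of Theorem~\ref{thm:main} on this cover, and change $(x,y)$ by applying (M) to $\rho\,dy\wedge dx$ and $p$. Now $\Omega=dy\wedge dx\wedge d\phi$ and $p=P(\psi)$, while $B$ and $J$ remain independent of $\phi$. Their planar parts annihilate $\psi$. By Hadamard's lemma,
\[
 B=B^\phi\partial_\phi+B_2X_\psi,\qquad J=J^\phi\partial_\phi+J_2X_\psi
\]
with smooth (analytic) coefficients. The fields are divergence-free, so $X_\psi B_2=X_\psi J_2=0$. The equation $\iota_J\beta=-dp$ becomes
\[
 B^\phi J_2-B_2J^\phi=P'(\psi)\neq0 .
\]
Hence $S=B_2^2+J_2^2$ does not vanish, and with $h=(B_2B^\phi+J_2J^\phi)/S$ we have
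\[
 (B^\phi,J^\phi)=h\,(B_2,J_2)+\frac{P'(\psi)}{S}\,(J_2,-B_2).
\]
Write $h=X_\psi g+h_0(\psi)$ by (C), and set $\zeta=\phi-g$. This leaves the form of $\Omega$ unchanged, and
\begin{equation}\label{eq:B1J1}
 (B_1,J_1):=(B\zeta,J\zeta)=h_0(\psi)\,(B_2,J_2)+\frac{P'(\psi)}S\,(J_2,-B_2).
\end{equation}
Both components are flux functions. This proves \eqref{eq:Hamada}.

It remains to describe the solutions of $X_\psi Q=0$. In the elliptic case they are smooth functions of $\psi$, and in the analytic case they are convergent series in $\psi$. In the smooth hyperbolic case, restriction to the lines $x=\pm\epsilon$ shows that $Q=Q_\pm(\psi)$ on $\pm x>0$ near $0$, with $Q_\pm$ smooth. Restriction to $y=\epsilon$ shows that $Q_+$ and $Q_-$ have the same Taylor series.

In the reflection case the deck transformation preserves $u=\partial_\zeta$ and $\psi=P^{-1}(p)$, and exchanges opposite quadrants. It preserves $B_2$ and $J_2$, because $\iota_u\beta=B_2\,d\psi$ and $\iota_uj=J_2\,d\psi$. By \eqref{eq:B1J1} it also preserves $B_1$ and $J_1$. So the two branches of each coefficient agree.
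\end{proof}

\subsection{Near-axis Boozer coordinates}

Here we use the observation of \cite[\S5.3]{BDM21} that Boozer coordinates are Hamada coordinates for another volume form.

\begin{proof}[Proof of Theorem~\ref{thm:Hamada}, Boozer case]
Suppose that $j=dB^\flat$, where $B^\flat$ is the one-form dual to $B$. Put $\Omega'=|B|^2\Omega$, $B'=B/|B|^2$ and $J'=B\times\nabla p/|B|^2$. Then $\iota_{B'}\Omega'=\beta$ and $\iota_{J'}\Omega'=B^\flat\wedge dp$. The second form is closed, since $j\wedge dp=(Jp)\,\Omega=0$. Moreover
\[
 \iota_{J'}\beta=-\iota_{B'}(B^\flat\wedge dp)=-dp .
\]
So $(B',J',p,\Omega')$ is integrable, with the same axis. Its Hamada coordinates are the required ones.
\end{proof}

Theorem~\ref{thm:main} applies to the same primed system. Thus, under its hypotheses, an equilibrium also has a circle symmetry of Boozer type, preserving $\beta$, $B^\flat\wedge dp$ and $|B|^2\Omega$.

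\section{Counterexamples}\label{sec:Examples}

\subsection{Axes with no circle symmetry}

Let $f_0$ be an area-preserving germ with a first integral $p$ such that $dp(0)=0$ and $dp\neq0$ almost everywhere. Identifying $(z,t)$ with $(f_0(z),t-1)$ gives an integrable field with $B=\partial_t$, $J=X_p$ and $\Omega=\omega\wedge dt$. It is MHS integrable for a suitable metric. Indeed, make $B$ orthogonal to $\ker dt$ with $|B|^2=1-p$, and scale the metric on $\ker dt$ so that the volume form is $\Omega$. Then $dB^\flat=d((1-p)\,dt)=j$.

A circle symmetry yields \eqref{eq:NF1} on a finite cover, by the second paragraph of the proof of Lemma~\ref{lem:reduction}. If \eqref{eq:NF1} holds, the field lines are the orbits of $\partial_\phi+X_H$. Since any two cross-sections are identified by the flow, it follows that
\begin{equation}\label{eq:necessary}
 f_0^m=\exp X_h,\qquad X_hp=0,\qquad\text{for some $m\geq1$ and some smooth germ $h$.}
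\end{equation}
So it is enough to violate \eqref{eq:necessary}. Fix a smooth $\chi$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $n\geq1$ put
\[
 N_n=2^{n^2},\qquad \chi_n(s)=\chi\bigl(2^{n+2}(s-2^{-n})\bigr).
\]
The $\chi_n$ have disjoint supports.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Let $I_0=\pi(x^2+y^2)$, whose Hamiltonian flow has period one. The function $\lambda=\sum_n\chi_n/N_n$ is smooth. Put $f_0=\exp(\lambda(I_0)X_{I_0})$. On the annulus $A_n=\{|I_0-2^{-n}|\le2^{-n-3}\}$ this map is a rotation of order $N_n$.

In each $A_n$ take a small disc that is disjoint from its other images under this rotation. Take an area-preserving diffeomorphism supported in the disc that fixes its center and has any prescribed derivative there, and copy it to the images of the disc. We obtain an area-preserving diffeomorphism $\mathcal H$ of the punctured plane that commutes with $f_0$. We can arrange that $I=I_0\circ\mathcal H$ satisfies $\sup_{A_n}|\nabla I|\ge nN_n$. Commutation gives $f_0=\exp(\lambda(I)X_I)$.

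Let $\vartheta(s)=e^{-1/s}$ for $s>0$ and $\vartheta(s)=0$ otherwise. Each function $\vartheta(I-1/i)$ is smooth and vanishes near $0$. For sufficiently small $\epsilon_i>0$, the sum $p=\sum_{i\geq1}\epsilon_i\vartheta(I-1/i)$ is smooth and flat at $0$. It is a function of $I$ with positive derivative for $I>0$. So $0$ is an isolated flat minimum, and $p\circ f_0=p$.

If \eqref{eq:necessary} held, then $h=\bar h(I)$ off the origin, and $\bar h'-m\lambda$ would take integer values. By continuity it would equal a constant $l\in\Z$. On $A_n$ we would have $|\nabla h|=|l+m/N_n|\,|\nabla I|$, whose supremum is at least $n$ for large $n$. This contradicts the smoothness of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)}]
Put $\lambda_n=\pi/N_n$ and
\[
 q=x^2+\sum_n\lambda_n^2\,\chi_n(y)\bigl((y-2^{-n})^2-4^{-n-4}\bigr),\qquad f_0=\exp X_q .
\]
The sum is smooth and flat at $y=0$. Define polar coordinates by $x+i\lambda_n(y-2^{-n})=R_ne^{i\theta_n}$. The ellipse $C_n=\{R_n=2^{-n-4}\lambda_n\}$ lies in $\{q=0\}$. Near it, $q-R_n^2$ is constant, and $f_0$ preserves $R_n$ and shifts $\theta_n$ by $\pm2\pi/N_n$.

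Let $\varphi_n$ be $\cos(N_n\theta_n)$ multiplied by a cutoff in $R_n$ that equals $1$ near $C_n$ and is supported in a thin annulus around it. Then $\varphi_n\circ f_0=\varphi_n$. For sufficiently small $\epsilon_n>0$,
\[
 p=q^2+\sum_n\epsilon_n\varphi_n
\]
is a smooth first integral of $f_0$ with Taylor series $x^4$. Since $\partial_x^4p\neq0$ near $0$, we have $dp\ne0$ almost everywhere there.

The points of $C_n$ at which $\sin(N_n\theta_n)=0$ are nondegenerate critical points of $p$, and have minimal period $N_n$ under $f_0$. A flow that preserves $p$ fixes its isolated critical points. So \eqref{eq:necessary} would force $N_n$ to divide $m$ for all large $n$, which is impossible.
\end{proof}

\subsection{Limits of Hamada coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(a)}]
Choose a nonzero vector $e\in\ker D^2p(0)$ and a linear function $l(z)$ with $l(e)\neq0$. With $\Omega=dy\wedge dx\wedge d\phi$, the fields
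\[
 B=(1+l)\,\partial_\phi+X_p,\qquad J=-\partial_\phi
\]
are integrable with pressure $p$. A toroidal angle on a finite cover has the form $\zeta=n\phi+g$, where $n\neq0$ is constant and $g$ is single-valued on the cover. Suppose that $Q=B\zeta$ is a flux function. Then $Q=Q(z)$ and $X_pQ=0$. Averaging over $\phi$ gives
\[
 Q=n(1+l)+X_p\bar g,
\]
where $\bar g$ is the average of $g$. As $X_p(0)=0$ and $DX_p(0)e=0$, we get $dQ(0)e=n\,l(e)\ne0$. So $p$ is locally a function of $Q$, and $dp$ vanishes along the whole curve $Q=Q(0)$. This contradicts the assumption that the critical point is isolated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}\textup{(b)}]
Give $S^2$ an area form $\omega$. Let $p$ be a Morse function on it whose zero level is a figure eight, with $p>0$ inside both lobes. Let $H=p+e^{-1/p}$ inside one lobe and $H=p$ elsewhere. Then $H$ is smooth. On $S^2\times\T$ take $\Omega=\omega\wedge d\phi$, $B=\partial_\phi+X_H$ and $J=X_p$. This field is integrable, and the saddle gives a direct hyperbolic axis.

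The return map is $\Phi_b$, where $b=2\pi(1+p^{-2}e^{-1/p})$ in the first lobe and $b=2\pi$ in the second. Coordinates as in the statement would have $P'(0)\neq0$. They would express the return map, or an iterate of it, as $\Phi_{\tilde b(p)}$ for a single smooth function $\tilde b$. The periods of $X_p$ tend to infinity near the saddle, so a bounded shift time is unique there. Hence $b$ would take the same value in the two lobes at each small positive level, and it does not.
\end{proof}

\section{Discussion}

For isolated axes, the results above separate two properties that coincide in the nondegenerate case. A circle symmetry exists at every such axis except possibly a flat extremum. Hamada coordinates are guaranteed only when the axis is nondegenerate. So \eqref{eq:NF1}--\eqref{eq:NF2}, in which the Jacobian need not be a flux function, is the appropriate replacement for the Hamada form at a degenerate axis.

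Some questions remain. Theorem~\ref{thm:sharp}(b) uses a pressure of order four, and we do not know whether a smooth non-isolated axis of order two or three always has a circle symmetry. The fields of Theorem~\ref{thm:sharp} are equilibria for adapted metrics, and we do not know whether they have Euclidean analogues. Finally, our proofs are local and have no parameters. A version that is smooth in a parameter would extend the theorem of \cite{KM21} from parabolic orbits to general corank-one singularities of Hamiltonian systems. The global questions raised in \cite[\S6]{BDM21} would require, in addition, a comparison of the circle symmetries of different axes.

\end{document}
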